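\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[KP-II near a non localized solution]
{A short proof of global well-posedness for the KP-II equation near a non localized solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molinet, Saut and Tzvetkov proved that the KP-II equation is globally well-posed in
$H^s(\R\times\T)$, $s\ge0$, and for $H^s(\R^2)$ perturbations of a solution such as the
line soliton. We give one short proof of both theorems. It rests on a bilinear estimate
with a power gain, valid on the cylinder and on the plane, which follows from two
elementary facts about polynomials.
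\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
The KP-II equation
\begin{equation}\label{KP}
(u_t+u_{xxx}+uu_x)_x+u_{yy}=0
\end{equation}
goes back to Kadomtsev and Petviashvili \cite{KP}, who asked how the solitary waves of the
Korteweg--de Vries equation react to transverse modulations. Such a wave $\psi_c(x-ct,y)$, with
\[
\psi_c(x,y)=3c\,\cosh^{-2}\big(\sqrt c\,x/2\big),
\]
solves \eqref{KP} but has infinite mass in the plane. It is therefore not covered by Bourgain's
global theory in $L^2(\R^2)$ and $L^2(\T^2)$ \cite{Bo}, nor by the refinements \cite{TT,HHK}.
One has either to work on $\R\times\T$, or to look for a solution on $\R^2$ as the sum of the
wave and a square integrable function. Molinet, Saut and Tzvetkov \cite{MST} solved the Cauchy
problem globally in both settings, for data of any size. The stability theorems of
\cite{MT,Mi} start from their results.

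The proof in \cite{MST} adapts Bourgain's counting argument. For two waves with
$x$-frequencies $1\le M\le N$, it gives a bilinear $L^2$ estimate with constant $M^{1/2}$.
The resonance function is at least of size $MN^2$, so this recovers the derivative in the
nonlinearity with nothing to spare. As a result, the iteration on the cylinder takes place at the
endpoint time regularity $1/2$. It requires an auxiliary norm and two nonlinear estimates, each
with a long list of cases, and the plane requires a third one.

More recently, Herr, Schippa and Tzvetkov obtained $L^4$ estimates by decoupling. With the help of
frequency dependent time scales, they went below $L^2$ on $\T^2$ \cite{HST1} and treated
slightly weaker dispersion on $\R\times\T$ \cite{HST2}. Our aim is different: we show that
the theorems of \cite{MST} follow from a short and elementary argument.

\subsection{Statement of the results}
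Solutions are real valued. We prove the following two theorems of \cite{MST}.

\begin{thm}\label{theo1}
Let $s\ge0$ and write $H^s=H^s(\R\times\T)$. For each $\phi\in H^s$, equation \eqref{KP} has a
strong solution $u\in C(\R;H^s)$ with $u(0)=\phi$. For every $T>0$ the following holds.
\begin{enumerate}
\item[(i)] There is a Banach space $X_T$, independent of $\phi$, with
\[
C([-T,T];H^\infty)\subset X_T\hookrightarrow C([-T,T];H^s),
\]
such that $u$ lies in $X_T$ and is the only solution in $X_T$ with datum $\phi$.
If $s>2$, it is the only such solution in $C([-T,T];H^s)$.
\item[(ii)] The map $\phi\mapsto u$ is Lipschitz from bounded subsets of $H^s$ to
$C([-T,T];H^s)$.
\item[(iii)] $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$ for all $t$.
\end{enumerate}
\end{thm}

\begin{thm}\label{theo2}
Let $\psi_c(x-ct,y)$ be any solution of \eqref{KP} such that
$(1-\partial_x^2-\partial_y^2)^{r/2}\psi_c\in L^\infty(\R^2)\cap L^2_xL^\infty_y$ for all
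$r\ge0$. Let $s\ge0$ and $\phi\in H^s(\R^2)$. Then \eqref{KP} has a global strong solution
\[
u=\psi_c(x-ct,y)+v,\qquad v\in C(\R;H^s(\R^2)),\quad v(0)=\phi .
\]
Assertions {\rm(i)} and {\rm(ii)} of Theorem~\ref{theo1} hold for $v$, with $\R^2$ in place of
$\R\times\T$.
\end{thm}

In \cite{MST} the second theorem is stated for integer $s$.

The main point of the proof is that the constant $M^{1/2}$ can be replaced by
\[
M^{3/8}N^{-1/4}=M^{1/2}(MN^2)^{-1/8},
\]
for all $0<M\le N$ and on both domains. After clearing a denominator, the set to be measured is
a sublevel set of a quartic polynomial. The sign of the KP-II resonance makes this polynomial
large at one point, and so the set is small. With this gain we can iterate in a single space of
time regularity above $1/2$. There is one nonlinear estimate, and it reduces to a pointwise
inequality between weights.

The framework is not new. The resonance identity, the reduction to positive frequencies and
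the form of the weight come from Bourgain \cite{Bo}. On $\R^2$, weighted spaces with time
regularity above $1/2$ are used in \cite{TT}, and bilinear estimates with a gain are known, see
\cite{HHK}. The treatment of the background by local smoothing is the idea of \cite{MST}.
To pass from the plane to the cylinder we use a special case of a lemma of Deng, Wang, Wang and
Zhao \cite[Lemma 4.2]{DWWZ}, which they deduce from \cite{BGZZ} and which is applied to the
hyperbolic Schr\"odinger equation in \cite{DFZ}. We prove that case directly. Apart from
textbook facts, the only result we quote is the one dimensional inequality \eqref{GTV}.

\subsection{Organization of the paper}
Section~\ref{s2} contains the bilinear estimate. In Section~\ref{s3} we derive the nonlinear
estimate and solve the equation with a potential, on either domain. The zero potential gives
Theorem~\ref{theo1}. In Section~\ref{s4} we check that the background of Theorem~\ref{theo2}
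is an admissible potential.

\subsection{Notations}
The domain $D$ is $\R^2$ or $\R\times\T$, and $H^s=H^s(D)$. The dual variables of $(t,x,y)$ are
$(\tau,\xi,\eta)$, and $\zeta=(\xi,\eta)$. On the cylinder, integration in $\eta$ means
summation over $\Z$. We write $\hat u$ for the space-time Fourier transform,
$\langle a\rangle=(1+|a|^2)^{1/2}$, and $|E|$ for Lebesgue measure. Dyadic numbers range over
$2^\Z$. We set
\[
\omega(\zeta)=\xi^3-\eta^2/\xi,\qquad \sigma=\tau-\omega(\zeta),\qquad
\|u\|_b=\|\langle\sigma\rangle^b\hat u\|_{L^2},
\]
and $U(t)$ is the unitary group with symbol $e^{it\omega}$. Note that $\sigma$ is an odd
function of $(\tau,\zeta)$. For $\zeta=\zeta_1+\zeta_2$ and $\nu=\xi\xi_1\xi_2$, a direct
computation gives
\begin{equation}\label{res}
\Omega:=\omega(\zeta)-\omega(\zeta_1)-\omega(\zeta_2)
=3\nu+\frac{(\xi\eta_1-\eta\xi_1)^2}{\nu},\qquad\text{so that }\ |\Omega|\ge3|\nu|.
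\end{equation}

Let $\rho(L,\xi)=1+(L/\langle\xi\rangle^3)^{0.3}$. The spaces for the solution and for the
nonlinearity are defined by
\[
\|u\|_{X^s}=\big\|\langle\zeta\rangle^s\langle\sigma\rangle^{0.6}
\rho(\langle\sigma\rangle,\xi)\,\hat u\big\|_{L^2},\qquad
\|F\|_{Y^s}=\big\|\langle\zeta\rangle^s\langle\sigma\rangle^{-0.39}
\rho(\langle\sigma\rangle,\xi)\,\hat F\big\|_{L^2}.
\]
Then $X^s$ embeds in the bounded continuous functions from $\R$ to $H^s$, and
$L^2_tH^s\hookrightarrow Y^s$. For an interval $I$, $X^s_I$ is the space of restrictions to
$I$, with the quotient norm. Finally, $\chi\in C_0^\infty(-2,2)$ is a real function equal to $1$
on $[-1,1]$.

\section{A bilinear estimate for frequency localized functions}\label{s2}

\begin{pro}\label{bil}
Let $b>1/2$ and $0<M\le N$. If $\hat u$ is supported in $\{M\le|\xi|<2M\}$ and $\hat v$ in
$\{N\le|\xi|<2N\}$, then
\[
\|uv\|_{L^2(\R\times D)}\lesssim M^{3/8}N^{-1/4}\|u\|_b\|v\|_b .
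\]
\end{pro}

\subsection{Two lemmas on polynomials}
The first lemma is a crude form of the Remez inequality.

\begin{lem}\label{remez}
Let $p$ be a polynomial of degree at most $d$, let $J$ be a compact interval, and assume that
$\max_J|p|\ge B>0$. Then for all $r>0$,
\[
|\{x\in J:\ |p(x)|\le r\}|\le C_d\,|J|\,(r/B)^{1/d}.
\]
\end{lem}

\begin{proof}
Call this set $E$ and suppose that $|E|>0$. Choosing points from left to right, we find $d+1$
points of $E$ at mutual distances at least $h=|E|/(d+1)$. Lagrange interpolation at these points
gives $B\le(d+1)\,r\,(|J|/h)^d$.
\end{proof}

The second lemma compares a sum over $\Z$ with an integral.

\begin{lem}\label{slices}
Let $H(x,\eta)$ be a real polynomial of degree $d$ in which $x^d$ has a nonzero coefficient.
Let $A>0$ and $g(\eta)=|\{x\in(0,A):H(x,\eta)\le0\}|$. Then
\[
\sum_{q\in\Z}g(q)\le\int_\R g+C_d\,\sup_\R g .
\]
\end{lem}

\begin{proof}
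The function $g$ is continuous by dominated convergence, since each $H(\cdot,\eta)$ has finitely
many zeros. Let $z_1(\eta),\dots,z_{d+2}(\eta)$ be the complex roots of
$x\mapsto x(x-A)H(x,\eta)$, and put
\[
Q(t,\eta)=\prod_{\varepsilon\in\{-1,0,1\}^{d+2}}\Big(t-\sum_i\varepsilon_iz_i(\eta)\Big).
\]
This expression is symmetric in the roots. Hence it is a polynomial in $(t,\eta)$, monic in $t$,
whose degree is bounded in terms of $d$. Since $g(\eta)$ is a sum of lengths of disjoint
intervals between consecutive real roots, we have $Q(g(\eta),\eta)=0$.

For all but finitely many $t$ we have $Q(t,0)\ne0$, and then the equation $g(\eta)=t$ has a
bounded number of solutions. For such $t$ the set $\{g>t\}$ is a union of at most $C_d$
intervals, so
\[
\#\{q\in\Z:g(q)>t\}\le|\{g>t\}|+C_d .
\]
Now integrate over $0<t<\sup g$.
\end{proof}

\subsection{Proof of Proposition \ref{bil}}
Conjugating $u$ or $v$ changes neither $|uv|$ nor the norms $\|\cdot\|_b$. After splitting both
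functions according to the sign of $\xi$, we may thus assume that $\xi>0$ on both supports.
Then $\xi\ge M+N$ on the support of $\widehat{uv}$. The Cauchy--Schwarz inequality and the bound
\[
\int_\R\langle\tau_1-a\rangle^{-2b}\langle\tau_1-a'\rangle^{-2b}d\tau_1
\lesssim\langle a-a'\rangle^{-2b}
\]
give
\[
\|uv\|_{L^2}^2\lesssim\|u\|_b^2\,\|v\|_b^2\
\sup_{\tau,\ \eta,\ \xi\ge M+N}\ \int_{0<\xi_1<2M}\langle\sigma+\Omega\rangle^{-2b}\,d\zeta_1 .
\]
We cut the range of $\Omega$ into unit intervals. Since $2b>1$, the proposition follows from
the next lemma with $A=2M$.

\begin{lem}\label{count}
Let $0<A\le\xi$ and $\eta,\lambda\in\R$. With $\Omega$ as in \eqref{res}, set
\[
S=\{(\xi_1,\eta_1)\in\R^2:\ 0<\xi_1<A,\ |\Omega-\lambda|\le1\},\qquad
g(\eta_1)=|\{\xi_1:(\xi_1,\eta_1)\in S\}|.
\]
Then $|S|+\sum_{q\in\Z}g(q)\lesssim A^{3/4}\xi^{-1/2}$.
\end{lem}

\begin{proof}
Put $R=A\xi^2$, so that the required bound is $AR^{-1/4}$. Consider the polynomials
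\[
\nu(\xi_1)=\xi\xi_1(\xi-\xi_1),\qquad
P(\xi_1,\eta_1)=\nu(\Omega-\lambda)=\nu(3\nu-\lambda)+(\xi\eta_1-\eta\xi_1)^2 .
\]
For $0<\xi_1<A$ we have $0<\nu\le R$, and the condition $|\Omega-\lambda|\le1$ reads
$P^2-\nu^2\le0$. The polynomial $P^2-\nu^2$ has degree $8$ and contains the term
$9\xi^4\xi_1^8$. By Lemma~\ref{slices}, it is enough to bound $\sup g$ and $|S|$.

We have $\nu(A/2)\ge R/4$ and $\nu(-A/2)\le-R/4$. At one of these two points, say $x_0$, we have
$\lambda\nu\le0$. Therefore
\begin{equation}\label{large}
|3\nu(x_0)-\lambda|\ge\tfrac34R,\qquad P(x_0,\eta_1)\ge\tfrac3{16}R^2
\quad\text{for all }\eta_1 .
\end{equation}
On the other hand, $|P|\le R$ on $S$. Lemma~\ref{remez}, applied to the quartic
$P(\cdot,\eta_1)$ on $[-A,A]$, gives $g(\eta_1)\lesssim AR^{-1/4}$.

To bound $|S|$, fix $\xi_1$ and use the variable $z=(\xi\eta_1-\eta\xi_1)/\sqrt\nu$. Since
$|\{z:|z^2-a|\le1\}|\lesssim\langle a\rangle^{-1/2}\le|a|^{-5/12}$, we get
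\[
|S|\lesssim\frac{R^{1/2}}{\xi}\int_0^A|3\nu-\lambda|^{-5/12}\,d\xi_1 .
\]
By \eqref{large} and Lemma~\ref{remez}, the subset of $[-A,A]$ where the quadratic
$3\nu-\lambda$ has modulus at most $2^{-k}R$ has measure $\lesssim2^{-k/2}A$. Summing over
$k\ge0$, we see that the last integral is $\lesssim AR^{-5/12}$. As $\xi\ge R^{1/3}$, we
conclude that $|S|\lesssim AR^{1/12}/\xi\le AR^{-1/4}$.
\end{proof}

\section{Global well-posedness}\label{s3}

\subsection{The nonlinear estimate}

\begin{pro}\label{nonlin}
For $s\ge0$,
\[
\|\partial_x(uv)\|_{Y^s}\lesssim\|u\|_{X^s}\|v\|_{X^0}+\|u\|_{X^0}\|v\|_{X^s}.
\]
\end{pro}

\begin{proof}
The norms depend only on the modulus of the Fourier transform, and
$\langle\zeta_1+\zeta_2\rangle^s\lesssim\langle\zeta_1\rangle^s+\langle\zeta_2\rangle^s$.
So we may take $s=0$. Let $\Sigma$ be the set where three frequencies $(\tau_i,\zeta_i)$ add up
to zero. Write $L_i=\langle\sigma_i\rangle$ and $\rho_i=\rho(L_i,\xi_i)$. By duality, we must
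show that for nonnegative $f_i=f_i(\tau_i,\zeta_i)$,
\begin{equation}\label{dual}
\int_\Sigma\Gamma f_1f_2f_3\lesssim\prod_i\|f_i\|_{L^2},
\end{equation}
where
\[
\Gamma=\frac{h(L_3)}{(L_1L_2)^{0.6}\rho_1\rho_2},\qquad
h(L)=|\xi_3|\,L^{-0.39}\rho(L,\xi_3).
\]

Suppose first that $f_i$ is supported in $\{N_i\le|\xi_i|<2N_i\}$, with $N_i$ dyadic. Set
\[
N=\max_iN_i,\qquad R=N_1N_2N_3,\qquad R_+=\max(1,R).
\]
The integral vanishes unless at least two of the $N_i$ are comparable to $N$, which we assume.
Let $\{j,k,l\}=\{1,2,3\}$. Then $\max(N_k,N_l)\sim N$, so the constant in
Proposition~\ref{bil} for the pair $k,l$ is comparable to $(N_kN_l)^{3/8}N^{-5/8}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{tri}
\int_\Sigma\frac{f_1f_2f_3}{(L_kL_l)^{0.51}}\lesssim
\frac{R^{3/8}}{N}\Big(\frac N{N_j}\Big)^{3/8}\prod_i\|f_i\|_{L^2}.
\end{equation}
We claim that at each point of $\Sigma$ in the support of $f_1f_2f_3$ there is an index $j$
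for which
\begin{equation}\label{point}
\Gamma\lesssim\frac{N}{R_+^{0.39}}\Big(\frac{N_j}N\Big)^{3/8}\frac1{(L_kL_l)^{0.51}} .
\end{equation}

Let $L_m$ be the largest of the $L_i$. By \eqref{res} we have
$|\sigma_1+\sigma_2+\sigma_3|\ge3R$, so $L_m\ge R_+$. The function $h$ is decreasing, and
$R\le N^2N_3$ implies $\rho(R_+,\xi_3)\lesssim(N/N_3)^{0.6}$. Hence
\[
h(L_m)\le h(R_+)\lesssim NR_+^{-0.39}(N_3/N)^{0.4}.
\]
Moreover $L^{0.6}h(L)$ is increasing. If $k,l$ are the two indices other than $m$, it follows that
\begin{equation}\label{gam}
\Gamma\le\frac{L_m^{0.6}h(L_m)}{(L_1L_2L_3)^{0.6}\rho_1\rho_2}
\lesssim\frac{N}{R_+^{0.39}}\Big(\frac{N_3}N\Big)^{0.4}\frac1{(L_kL_l)^{0.6}\rho_1\rho_2}.
\end{equation}
There are three cases.

\smallskip
\noindent{\bf 1.} $m=3$. Since $0.4>3/8$, \eqref{gam} gives \eqref{point} with $j=3$.

\smallskip
\noindent{\bf 2.} $m\ne3$ and $N_m\ge1$. Either $N_m\sim N$ or $R\sim N^2N_m$, and in both cases
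$\rho_m\gtrsim(N/N_m)^{0.6}$. So \eqref{gam} gives \eqref{point} with $j=m$.

\smallskip
\noindent{\bf 3.} $m\ne3$ and $N_m<1$. Then
$L_m^{0.6}\rho_m\gtrsim L_m^{0.9}\ge L_m^{0.51}R_+^{0.39}$, while
$h(L_3)\le h(1)\lesssim N_3\le N(N_3/N)^{3/8}$. The definition of $\Gamma$ gives \eqref{point}
with $j=3$.

\smallskip
This proves the claim. By \eqref{tri} and \eqref{point}, the estimate \eqref{dual} holds for
localized functions with the constant $CR^{3/8}R_+^{-0.39}$. Since $3/8<0.39$, these constants
are summable over all dyadic $R$. For general $f_i$ we decompose dyadically, sum first over the
smallest of the $N_i$, and then apply the Cauchy--Schwarz inequality to the other two, which are
comparable.
\end{proof}

\subsection{The equation with a potential}
We call a smooth real function $\psi$ on $\R\times D$ \emph{admissible} if $\psi$ and $\psi_x$
are bounded and
\begin{equation}\label{adm}
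\|\partial_x(\psi v)\|_{Y^r}\le C_{r,\psi}\|v\|_{X^r}\qquad\text{for all }r\ge0 .
\end{equation}
We consider the equation
\begin{equation}\label{KPpsi}
\big(v_t+v_{xxx}+(v^2/2+\psi v)_x\big)_x+v_{yy}=0,\qquad v(0)=\phi .
\end{equation}
For $v\in C(I;L^2)$, with $I\ni0$ a compact interval, it is equivalent to
\begin{equation}\label{duh}
v(t)=U(t)\phi-\int_0^tU(t-t')\,\partial_x(v^2/2+\psi v)(t')\,dt' .
\end{equation}
To see this, take the Fourier transform in $(x,y)$ and divide by $\xi$, which vanishes only on a
null set. The integrand is bounded in $H^{-3}$, because $L^1(D)\subset H^{-2}$. By a strong
solution we mean a solution of \eqref{duh}.

Theorem~\ref{theo1} is the case $\psi=0$, $D=\R\times\T$ of the next statement.

\begin{pro}\label{gwp}
Let $\psi$ be admissible, $s\ge0$ and $\phi\in H^s(D)$. Then \eqref{KPpsi} has a strong solution
$v\in C(\R;H^s)$ which satisfies {\rm(i)} and {\rm(ii)} of Theorem~\ref{theo1} on $D$, and
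\begin{equation}\label{mass}
\|v(t)\|_{L^2}^2=\|\phi\|_{L^2}^2-\int_0^t\!\!\int_D\psi_xv^2 .
\end{equation}
\end{pro}

\begin{proof}
We recall from \cite[Lemma 2.1]{GTV} that for $-1/2<b'\le0\le b\le b'+1$ and $0<\delta\le1$,
\begin{equation}\label{GTV}
\Big\|\chi(t/\delta)\int_0^tf(t')\,dt'\Big\|_{H^b(\R)}
\lesssim\delta^{1-b+b'}\|f\|_{H^{b'}(\R)} .
\end{equation}
The weight defining $X^r$ is
$\langle\zeta\rangle^r(\langle\sigma\rangle^{0.6}+\langle\xi\rangle^{-0.9}\langle\sigma\rangle^{0.9})$.
Applying \eqref{GTV} for each fixed $\zeta$, with $(b,b')=(0.6,-0.39)$ and $(0.9,-0.09)$, we get
\begin{equation}\label{lin}
\Big\|\chi(t/\delta)\int_0^tU(t-t')F(t')\,dt'\Big\|_{X^r}\lesssim\delta^{0.01}\|F\|_{Y^r}.
\end{equation}
Clearly we also have $\|\chi(t)U(t)\phi\|_{X^r}\lesssim\|\phi\|_{H^r}$. All our estimates are
invariant under translation in time.

\smallskip
\noindent\emph{Local existence.} Define
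\[
\Phi_\phi(v)=\chi(t)U(t)\phi-\chi(t/\delta)\int_0^tU(t-t')\,\partial_x(v^2/2+\psi v)\,dt' .
\]
By \eqref{lin}, \eqref{adm} and Proposition~\ref{nonlin}, there is $C=C(s,\psi)$ such that for
$r\in\{0,3,s\}$,
\begin{align*}
\|\Phi_\phi(v)\|_{X^r}&\le C\|\phi\|_{H^r}+C\delta^{0.01}(1+\|v\|_{X^0})\|v\|_{X^r},\\
\|\Phi_\phi(v)-\Phi_{\phi'}(v')\|_{X^r}&\le C\|\phi-\phi'\|_{H^r}
+C\delta^{0.01}(1+\|v+v'\|_{X^r})\|v-v'\|_{X^r}.
\end{align*}
Let $\|\phi\|_{L^2}\le K$, and choose $\delta\le1$ with
\begin{equation}\label{delta}
C\delta^{0.01}(1+4CK)\le1/2 .
\end{equation}
Consider the set of real $v$ such that $\|v\|_{X^r}\le2C\|\phi\|_{H^r}$ for each
$r\in\{0,3,s\}$ with $\phi\in H^r$. It is closed in $X^0$, and $\Phi_\phi$ is a contraction of
this set for the $X^0$ norm. The fixed point solves \eqref{duh} on $[-\delta,\delta]$. If two
data have $H^r$ norms at most $K$, the second inequality above shows that their fixed points
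satisfy
\begin{equation}\label{lip}
\|v-v'\|_{X^r}\le2C\|\phi-\phi'\|_{H^r}.
\end{equation}

\smallskip
\noindent\emph{Uniqueness in $X^0_I$.} Let $v,v'\in X^0_I$ be solutions which agree at
$t_0\in I$, and let $J=I\cap[t_0-\delta,t_0+\delta]$. We write Duhamel's formula for $v-v'$ from
time $t_0$, and insert in it arbitrary extensions of $(v-v')|_J$ and $(v+v')|_I$. The same
estimates give
\[
\|v-v'\|_{X^0_J}\le C\delta^{0.01}\big(1+\|v+v'\|_{X^0_I}\big)\|v-v'\|_{X^0_J}.
\]
So $v=v'$ on $J$ for some $\delta>0$ independent of $t_0$, and hence on $I$.

\smallskip
\noindent\emph{The $L^2$ identity.} Let $a$ be real, with $a$ and $a_x$ bounded. Suppose that a
real function $w\in C(I;H^1)$ satisfies Duhamel's formula with forcing term $-\partial_x(aw)$.
Then $U(-t)w$ is Lipschitz with values in $L^2$, and for almost every $t$,
\begin{equation}\label{energy}
\frac d{dt}\|w\|_{L^2}^2=-2\int_Dw\,\partial_x(aw)=-\int_Da_xw^2 .
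\end{equation}
If $\phi\in H^3$, we take $w=v$ and $a=v/2+\psi$, and obtain \eqref{mass} on
$[-\delta,\delta]$. For general $\phi$ we truncate its Fourier transform, which preserves the
bound $\|\phi\|_{L^2}\le K$, and pass to the limit by \eqref{lip} with $r=0$.

If $s>2$ and $v,v'\in C(I;H^s)$ are solutions with the same datum, then \eqref{energy} applies to
$w=v-v'$ and $a=(v+v')/2+\psi$. Gronwall's lemma gives $v=v'$.

\smallskip
\noindent\emph{Global existence.} Fix $T>0$ and $I=[-T,T]$. By \eqref{mass}, the $L^2$ norm of
the solution stays below $K=e^{T\|\psi_x\|_{L^\infty}}\|\phi\|_{L^2}$ on $I$. We can therefore
cover $I$ in finitely many steps of the fixed length $\delta$ given by \eqref{delta}. The local
solutions agree on overlaps, and a smooth partition of unity in time shows that $v\in X^s_I$.

Each step multiplies the $H^s$ norm by at most a fixed constant. Thus, for $\phi$ in a bounded
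subset of $H^s$, the norms $\|v(t)\|_{H^s}$, $t\in I$, have a common bound. Taking this bound as
$K$ and iterating \eqref{lip} with $r=s$, we obtain (ii).

\smallskip
\noindent\emph{The space $X_T$.} Functions in $C(I;H^\infty)$ need not have the time regularity
of $X^s_I$, so we enlarge this space to obtain (i) as stated. Let $W$ be the space of $v$ such
that $U(-t)v\in H^1(I;H^{-3})$. By \eqref{duh}, it contains every solution in $C(I;L^2)$. Set
\[
X_T=(X^s_I\cap W)+C(I;H^{s+27}),
\]
with the usual norm of a sum. This Banach space embeds in $C(I;H^s)$, and it contains both
$C(I;H^\infty)$ and the solution constructed above.

Let $v=v_1+v_2$ be any solution in $X_T$, decomposed accordingly. Then $v_2=v-v_1\in W$. After
reflection and a cutoff in time, $U(-t)v_2$ extends to an element of
$H^1(\R;H^{-3})\cap L^2(\R;H^{27})$. This space is contained in $H^{0.9}(\R;L^2)$, because
$\langle\tau\rangle^{0.9}\le\langle\tau\rangle\langle\zeta\rangle^{-3}+\langle\zeta\rangle^{27}$.
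Hence $v_2$, and with it $v$, belongs to $X^0_I$, where uniqueness has been proved.
\end{proof}

\section{Proof of Theorem \ref{theo2}}\label{s4}

Here $D=\R^2$. The function $\psi_c(x-ct,y)+v$ solves \eqref{KP} on $[-T,T]$ if and only if $v$
solves \eqref{KPpsi} there with
\[
\psi(t,x,y)=\chi(t/T)\,\psi_c(x-ct,y).
\]
It is enough to show that $\psi$ is admissible for every $T$. Indeed, Proposition~\ref{gwp} then
gives a solution on each interval $[-T,T]$ with the required properties, and these solutions are
compatible by uniqueness. We use the Kato smoothing effect, as in \cite{MST}.

\begin{lem}\label{kato}
We have $\|v_x\|_{L^\infty_xL^2_{t,y}}\lesssim\|v\|_{0.6}$.
\end{lem}

\begin{proof}
On each of the half-lines $\pm\xi>0$ we have
$-\partial_\xi\sigma=3\xi^2+\eta^2/\xi^2\ge3\xi^2$. Hence
$\int\xi^2\langle\sigma\rangle^{-1.2}d\xi\lesssim1$, uniformly in $(\tau,\eta)$. By Plancherel's
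theorem in $(t,y)$ and the Cauchy--Schwarz inequality in $\xi$, for each $x$,
\[
\|v_x(\cdot,x,\cdot)\|_{L^2_{t,y}}^2\lesssim
\int\Big(\int|\xi|\,|\hat v|\,d\xi\Big)^2d\tau\,d\eta\lesssim\|v\|_{0.6}^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{pot}
Let $\psi$ be smooth and real, with
$\partial^\alpha_{x,y}\psi\in L^\infty\cap L^2_xL^\infty_{t,y}$ for all $\alpha$. Then $\psi$ is
admissible.
\end{lem}

\begin{proof}
By Lemma~\ref{kato},
\[
\|\partial_x(\psi v)\|_{L^2}\le\|\psi_x\|_{L^\infty}\|v\|_{L^2}
+\|\psi\|_{L^2_xL^\infty_{t,y}}\|v_x\|_{L^\infty_xL^2_{t,y}}\lesssim\|v\|_{X^0}.
\]
By the Leibniz rule, $v\mapsto\partial_x(\psi v)$ is then bounded from $X^r$ to $L^2_tH^r$ for
all integers $r\ge0$. Both scales are weighted $L^2$ spaces on the Fourier side, so interpolation
gives the same for all real $r\ge0$. Since $L^2_tH^r\hookrightarrow Y^r$, we obtain \eqref{adm}.
\end{proof}

It remains to check the assumption of Lemma~\ref{pot}. For $k$ large, the operator
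$\partial^\alpha(1-\partial_x^2-\partial_y^2)^{-k}$ is the convolution with an integrable kernel.
So every derivative $f=\partial^\alpha\psi_c$ belongs to $L^\infty\cap L^2_xL^\infty_y$. Moreover,
\[
\sup_{|t|\le2T,\ y}|f(x-ct,y)|\le\sup_y|f(x,y)|+\int_{|z|\le2|c|T}\sup_y|f_x(x+z,y)|\,dz ,
\]
and the right-hand side is in $L^2_x$ by Minkowski's inequality. Thus $\psi$ is admissible, and
Theorem~\ref{theo2} is proved. \qed

\begin{rem}
Lemma~\ref{pot} does not require the background to be a traveling wave. The proof therefore also
covers the KdV $N$-solitons, which were pointed out as possible backgrounds in \cite{MST}.
\end{rem}

\end{document}
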